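\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\hb}{\bar h}
\newcommand{\tF}{\widetilde F}
\allowdisplaybreaks

\begin{document}

\title[Regularization by finite-mode noise]{Almost Sure Regularization of the 3D Navier--Stokes and Euler Equations by Finite-Mode Noise}
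\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Li and Liu showed that a nonlocal noise multiplying the whole velocity field makes the 3D Navier--Stokes equations globally well posed in $\HH^{1/2}$. We prove that the noise need not act on the small scales at all. An It\^o noise with values in a fixed two-dimensional space of large-scale fields gives global well-posedness with probability one, for every initial value in $\HH^{1/2}$. It is an additive noise multiplied by a scalar, state-dependent intensity, which equals one on any prescribed ball of $\HH^1$. The Markov semigroup is Feller and has an invariant measure with full support. With a time-dependent intensity we also obtain global smooth solutions of the 3D Euler equations. These results follow from a characterization: a noise with values in a finite-dimensional space can prevent blow-up almost surely if and only if a deterministic control with values in that space can prevent it.
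\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background of Navier--Stokes equations}

\subsubsection{Deterministic case}
On the torus $\T^3=\R^3/(2\pi\mathbb Z)^3$, the velocity $u(t,\xi)$ and the pressure $\pi(t,\xi)$ of an incompressible fluid obey
\begin{equation}\label{DNS}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\pi=f,\qquad \nabla\cdot u=0,\qquad u(0)=x.
\end{equation}
These are the Navier--Stokes equations if $\nu>0$ and the Euler equations if $\nu=0$. Throughout, $f$ is smooth, divergence free and has zero mean. Strong solutions exist for a short time, in the critical space $\HH^{1/2}$ when $\nu>0$ \cite{FK} and for smooth data when $\nu=0$ \cite{Ka72}. The energy does not control the norms needed to continue them.

The nonlinearity does, however, transmit a large-scale force to all scales. Agrachev and Sarychev \cite{AS05} used this to control 2D flows through finitely many modes. The method was extended to 3D in \cite{Sh06,Ni10,Ne15}.

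\subsubsection{Stochastic case}
In the statistical theory of turbulence the fluid is stirred by a random force acting on a few large scales. In 2D this model is well posed and ergodic \cite{HM06}. In 3D, even with noise on all modes, the ergodic theory of \cite{DD03,FR08} concerns selected families of weak solutions. Whether noise can restore global well-posedness is a basic question of the subject.

\subsection{Well-posedness}
The known positive answers are of two kinds.
\begin{itemize}
\item Some noises prevent blow-up \emph{with probability close to one}, their parameters being adjusted to the initial data. Examples are transport noise on the vorticity \cite{FL21} or on the velocity \cite{Ag26}, a noise whose adapted coefficients are built from the initial value \cite{Ch26}, and a noise acting through one velocity component \cite{BK26}.
\item A superlinear noise $\varphi(u)u\,d\beta$ prevents blow-up \emph{with probability one} for all data \cite{TW22,BMX,CL24,HLL24,BZZ}. Hong, Li and Liu \cite{HLL25} reached the critical space, with $\varphi(u)$ proportional to $1+|\nabla u|_{L^2}^2$.
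\end{itemize}
In the results of the second kind the noise multiplies the entire velocity field, so it acts directly on the scales at which a singularity would form. We show that a noise confined to two fixed large-scale directions is enough. Let
\begin{equation}\label{E2}
e_1=(1,2,3),\qquad e_2=(\sin\xi_3,\sin\xi_1,\sin\xi_2),
\end{equation}
and consider the It\^o equation
\begin{equation}\label{SNS}
du+[(u\cdot\nabla)u-\nu\Delta u+\nabla\pi-f]\,dt=S(u)\,(e_1\,d\beta_1+e_2\,d\beta_2),\qquad\nabla\cdot u=0,
\end{equation}
with independent real Brownian motions $\beta_1,\beta_2$. Its state space is $\X=\HH^{1/2}+\R e_1$. We write $|\cdot|_k$ for the $H^k$-norm.

\begin{theorem}\label{th01}
Let $\nu>0$ and $R>0$, and let $f$ be independent of time. There is a locally Lipschitz function $S:\X\to[1,\infty)$, with $S(u)=1$ for $|u|_1\le R$, such that for every $x\in\X$ Eq.~\eqref{SNS} has a unique global strong solution with $u(0)=x$. Almost surely it is smooth in space for all $t>0$, and
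\begin{equation}\label{diss}
\E\int_0^T|u(t)|_{3/2}^2\,dt\le C_x+CT,\qquad T>0,
\end{equation}
with $C$ independent of $x$.

The same holds in $\X=\HH^{1/2}$ for a noise $\sum_{i=1}^6S_i(u)e_i\,d\beta_i$, where now $e_1,\dots,e_6$ are the mean-zero fields
\begin{equation}\label{E6}
\begin{gathered}
(\sin\xi_3,0,0),\quad(0,\sin\xi_1,0),\quad(0,0,\sin\xi_2),\\
(\cos\xi_3,0,0),\quad(0,\cos\xi_1,0),\quad(0,0,\cos\xi_2).
\end{gathered}
\end{equation}
\end{theorem}

Theorem \ref{th01} is a consequence of a general principle, stated precisely in Theorems \ref{thT} and \ref{thA}.

\begin{theorem}\label{th02}
Let $\nu\ge0$, let $f$ be allowed to depend on time, and let $E$ be any finite-dimensional space of smooth divergence-free fields. The following are equivalent.
\begin{enumerate}[(i)]
\item From every initial time and initial value, blow-up can be avoided on any bounded time interval by an $E$-valued deterministic control.
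\item There is an $E$-valued noise $\sum_ig_i(t,u)\,d\beta_i$ for which the solution from every initial time and initial value is almost surely global.
\end{enumerate}
Both hold for the spaces spanned by \eqref{E2} and by \eqref{E6}. In particular, for a suitable intensity $S(t,u)\ge1$, the Euler equations \eqref{SNS} with $\nu=0$ have a unique global smooth solution for every smooth initial value of zero mean.
\end{theorem}

To our knowledge, these are the first almost sure global well-posedness results for 3D incompressible fluids with a noise taking values in a fixed finite-dimensional space. Noise of finite dimension was used in \cite{BDP} to stabilize the flow near an equilibrium.

\subsection{Long-time behavior}
The invariant measure found in \cite{HLL25} is the Dirac mass at zero. Brze\'zniak, Ferrario and Zanella \cite{BFZ} added a force and an additive noise to $\varphi(u)u\,d\beta$. They obtained invariant measures for which the dissipation norm has moments of order less than one. For finite-mode noise we get second moments and full support.

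\begin{theorem}\label{th03}
The equations of Theorem \ref{th01} define Feller Markov semigroups on $\X$. Each has an invariant measure $\mu$ with $\int|u|_{3/2}^2\,\mu(du)<\infty$, and every invariant measure has full support in $\X$.
\end{theorem}

\subsection{Finite-mode stochastic forcing}
The first term of the noise in \eqref{SNS} shakes the fluid uniformly, and the second stirs it at the largest scale. Until $|u|_1$ exceeds $R$, the solution coincides with that of the classical equation with additive noise. Afterwards the noise may be amplified, but it is never reduced and its directions do not change.

The results have limits. The intensity depends on the whole state, and it is built from countably many controlled trajectories rather than given by a closed formula. As in \cite{HLL25}, the mechanism relies on the It\^o interpretation. We do not settle the case $S\equiv1$, and we do not prove uniqueness of the invariant measure.

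\subsection{Strategy of the proof}
Write $u=w+p$, where $p$ is the component in the forced space $E$. The Lyapunov functions of \cite{BMX,HLL25} are concave functions of a norm. They cannot work here, because at $p=0$ their It\^o correction has the wrong sign. We proceed as follows.

\smallskip
$\bullet$ \textbf{A Lyapunov function made of controlled trajectories.} We surround each successful controlled trajectory by a tube, and add up weights attached to the tubes. The resulting function $h(w,p)$ plays the role of a survival probability. Where $h$ exceeds a threshold $\hb(w)$, the function $-\log h$ has drift bounded from above.

\smallskip
$\bullet$ \textbf{Searching by noise.} Where $h<\hb$ the intensity is very large. Then $p$ runs through a recurrent diffusion and finds a value with $h>\hb$ before $w$ has time to move. The noise thus locates the control, although it has no drift.

\smallskip
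$\bullet$ \textbf{The transition layer.} A continuous intensity must interpolate between the two regimes, and the solution might slide along the interface. We bound the resulting error by occupation time estimates for $h-\hb$ and for its gradient in $p$. Their constants do not depend on the intensity, which can therefore be chosen last.

\smallskip
Two older ideas lie behind this scheme. Stochastic integrals with unbounded integrands can reach prescribed targets, as in Dudley's theorem \cite{Du77}. In finite dimensions, controllability yields stabilizing feedbacks, which are in general discontinuous \cite{CLSS,AB99}. The controllability of \eqref{E2} and \eqref{E6} is proved by the Agrachev--Sarychev method, in the scaling form of \cite{GHM}. A six-dimensional saturating space appears in \cite{Ne15}.

Section \ref{sec2} collects the deterministic estimates. Section \ref{sec3} contains the well-posedness results and Section \ref{sec4} the long-time behavior. Two auxiliary proofs are given in the Appendix.

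\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}
Put $|u|_k^2=\sum_{n\in\mathbb Z^3}\max(1,|n|)^{2k}|\hat u_n|^2$, with scalar product $(\cdot,\cdot)_k$. Let $\HH^k$ be the space of real divergence-free fields with zero mean and $|u|_k<\infty$.

Fix a space $E$ of smooth divergence-free fields with a basis $e_1,\dots,e_d$, and set $\HH_E^k=\HH^k+E$. We identify $p=\sum p_ie_i$ with $(p_i)\in\R^d$, write $|p|$ for its Euclidean norm, and put $\pp=(1+|p|^2)^{1/2}$. The viscous and inviscid cases are treated together, with the conventions
\[
\begin{array}{lllll}
\nu>0:& m=\frac12,&\X=\HH_E^{1/2},&D(v)=\nu|v|_{3/2}^2,&\Lambda(u)=C_*(1+|u|_1^4),\\[1mm]
\nu=0:& m=3,&\X=\bigcap_k\HH_E^k,&D(v)=0,&\Lambda(u)=C_*(1+|u|_4).
\end{array}
\]
The constant $C_*$ is fixed below. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $\HH_E^m$, and give $\X$ the topology of $\|\cdot\|$. Let $P_E$ be the orthogonal projection of $\HH^m_E$ onto $E$, and $\Pi=I-P_E$. Since $E$ consists of smooth fields, both act on every $\HH_E^k$. We always write $p=P_Eu$ and $w=\Pi u$.

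\subsection{Bilinear operators}
Let $\mathcal P$ be the Leray projection, $B(u,v)=\mathcal P(u\cdot\nabla)v$, and
\[
F(t,u)=\nu\Delta u-B(u,u)+f(t).
\]
Locally uniformly in $t$ we have $|P_EF(t,u)|\le C(1+|u|_0^2)$. H\"older's and Sobolev's inequalities give
\begin{equation}\label{B1}
|(B(u,v),v')_{1/2}|\le C\min\big(|u|_1|v|_1,\ |u|_{1/2}|v|_{3/2}\big)\,|v'|_{3/2}.
\end{equation}
For $k\ge3$ we use the classical estimates (cf.~\cite{Ka72})
\begin{equation}\label{B2}
|(B(u,v),v)_k|\le C(|u|_3|v|_k+|u|_k|v|_3)|v|_k,\qquad |B(u,v)|_k\le C|u|_k|v|_{k+1}.
\end{equation}

\begin{lemma}\label{lemF}
There are $C_*>0$ and $r_*\in(0,1]$ such that, for $u,v\in\HH_E^{m+1}$,
\begin{equation}\label{F1}
2(F(t,u+v)-F(t,u),v)\le-D(v)+(\Lambda(u)+\Lambda(u+v))\|v\|^2.
\end{equation}
If $\|v\|\le r_*$, then moreover
\begin{equation}\label{F2}
\big|2(F(t,u+v)-F(t,u),v)+2D(v)\big|\le D(v)+\Lambda(u)\|v\|^2.
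\end{equation}
\end{lemma}

\begin{proof}
We have $2\nu(\Delta v,v)=-2D(v)+2\nu|\hat v_0|^2$, and the increment of $B$ is $B(u+v,v)+B(v,u)$. For $\nu=0$ apply \eqref{B2}. For $\nu>0$, \eqref{B1} and $|v|_1^2\le\|v\||v|_{3/2}$ give, for any field $y$,
\[
2|(B(y,v),v)|+2|(B(v,y),v)|\le\tfrac12D(v)+C|y|_1^4\|v\|^2.
\]
This proves \eqref{F1}. For \eqref{F2} take $y=u$ and use $2|(B(v,v),v)|\le C\|v\||v|_{3/2}^2\le\frac12D(v)$, which holds for small $r_*$.
\end{proof}

\subsection{Controlled trajectories}
Given a continuous path $p:[t_0,\infty)\to E$ and $w_0\in\Pi\X$, consider
\begin{equation}\label{ctrl}
\dot w=\Pi F(t,w+p),\qquad w(t_0)=w_0.
\end{equation}
We call $u=w+p$ a \emph{controlled trajectory}. If $p$ is $C^1$, it solves \eqref{DNS} with the additional $E$-valued force $\dot p-P_EF(t,u)$. Put
\[
\mathcal N_t=\sup_{[t_0,t]}\|u\|^2+\int_{t_0}^tD(u)\,dt'.
\]

\begin{lemma}\label{lemloc}
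Eq.~\eqref{ctrl} has a unique maximal solution which is continuous in $\X$ and has $\mathcal N_t$ finite before its lifetime. It is continuous in every $\HH_E^k$ for $t>t_0$, and also at $t_0$ if $w_0$ is smooth. It can be continued as long as $\mathcal N_t$ stays bounded. If two trajectories with the same $w_0$ satisfy $\mathcal N_t\le N$ at a time $t\le N$, then
\begin{equation}\label{lip}
\sup_{[t_0,t]}\|w-w'\|^2+\int_{t_0}^tD(w-w')\,dt'\le C_{N,w_0}\sup_{[t_0,t]}|p-p'|^2.
\end{equation}
\end{lemma}

\begin{proof}
Local existence and regularity are obtained as in \cite{FK,Ka72}. The terms containing $p$ obey \eqref{B1} and \eqref{B2}, and $P_EF$ is of lower order.

Suppose $\mathcal N_t\le N$. If $\nu>0$, then $\int|u|_1^4\le N^2/\nu$, and $\frac d{dt}|w|_1^2\le C_N(1+|u|_1^4)(1+|w|_1^2)$. If $\nu=0$, then \eqref{B2} gives $\frac d{dt}|w|_k^2\le C_{N,k}(1+|w|_k^2)$ for all $k\ge3$. In both cases the solution can be continued, and $\int(\Lambda(u)+|u|_{m+1}^2)\le C_{N,w_0}$. Finally,
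\begin{equation}\label{plip}
\|F(t,w+p)-F(t,w+p')\|\le C(1+|w|_{m+1}+|p|+|p'|)\,|p-p'|.
\end{equation}
Together with \eqref{F1} and Gronwall's lemma this yields \eqref{lip}.
\end{proof}

\section{Well-posedness}\label{sec3}

\subsection{Mathematical framework and main results}
Let $\beta_1,\dots,\beta_d$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. For measurable $g_i:[0,\infty)\times\X\to E$ we consider
\begin{equation}\label{abs}
du=F(t,u)\,dt+\sum_{i=1}^dg_i(t,u)\,d\beta_i,\qquad u(t_0)=x.
\end{equation}

\begin{definition}
A \emph{global strong solution} of \eqref{abs} is an adapted $\X$-valued process satisfying \eqref{abs} in integral form, whose paths are almost surely controlled trajectories on $[t_0,\infty)$ with the regularity stated in Lemma \ref{lemloc}.
\end{definition}

The last requirement is only one of regularity, since $\Pi$ annihilates the noise. We use the following two deterministic conditions.

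\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}
\item[$(\mathbf H_1)$] For all $x\in\X$ and $0\le t_0<T$ there is a controlled trajectory on $[t_0,T]$ with $u(t_0)=x$.
\item[$(\mathbf H_2)$] There is $R_0$ such that every $x\in\X$ is the initial value of a controlled trajectory on some interval $[0,T]$, $T>0$, with $|u(T)|_1\le R_0$.
\end{enumerate}
\end{hypothesis}

Fix a smooth function $\vartheta:[0,\infty)\to[1,\infty)$ that equals $1$ near $0$ and $r^2$ for large $r$. Put $\vartheta_i(p)=\vartheta(|p|)$ if $d=2$, and $\vartheta_i(p)=\vartheta(|p_i|)$ otherwise. Our noise coefficients have the form
\begin{equation}\label{form}
g_i(t,u)=s(t,u)\,\vartheta_i(P_Eu)\,e_i,\qquad s\ge1.
\end{equation}

\begin{theorem}\label{thT}
Let $\nu\ge0$. Then $(\mathbf H_1)$ holds if and only if there are coefficients $g_i$ for which \eqref{abs} has a global strong solution for every $(t_0,x)$. In this case they can be chosen of the form \eqref{form}, with $s$ locally Lipschitz on $[n,n+1)\times\X$ for each integer $n\ge0$, and so that the solution is pathwise unique.
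\end{theorem}

\begin{theorem}\label{thA}
Let $\nu>0$ and let $f$ be independent of time. Then $(\mathbf H_2)$ holds if and only if there are time-independent $g_i$ for which \eqref{abs} has, for every $x$, a global strong solution satisfying \eqref{diss}. In this case, for any $R>0$ and a suitable $\vartheta$, they can be chosen of the form \eqref{form}, with $s=s(u)$ locally Lipschitz and $g_i(u)=e_i$ for $|u|_1\le R$, and so that the solution is pathwise unique.
\end{theorem}

\begin{proposition}\label{propC}
Let $\nu\ge0$ and let $E$ be spanned by \eqref{E2} or by \eqref{E6}. From any $(t_0,x)$, controlled trajectories reach every neighbourhood, in any $\HH_E^k$, of every smooth element of $\X$. Moreover, $(\mathbf H_1)$ and $(\mathbf H_2)$ hold.
\end{proposition}

Proposition \ref{propC} is proved in the Appendix. Together with Theorems \ref{thT} and \ref{thA} it gives Theorems \ref{th01} and \ref{th02}, with $S=s\,\vartheta(|p|)$ for \eqref{E2} and $S_i=s\,\vartheta(|p_i|)$ for \eqref{E6}.

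The ``if'' parts of both theorems are immediate, because almost every sample path is a controlled trajectory. In Theorem \ref{thA}, \eqref{diss} provides a time $t>0$ with $\E|u(t)|_1^2\le C+1$, and hence a path with $|u(t)|_1^2\le C+1$. The rest of this section proves the ``only if'' parts.

\subsection{The reference diffusion}
For functions of $p$ put
\[
G\varphi=\tfrac12\sum_i\vartheta_i^2\,\partial_i^2\varphi,\qquad
\Gamma(\varphi)=\tfrac12\sum_i\vartheta_i^2\,(\partial_i\varphi)^2,
\]
so that $G(\phi\circ\varphi)=\phi'G\varphi+\phi''\Gamma(\varphi)$. A \emph{bump} is a function $b=\gamma^2$ with $0\ne\gamma\in C_c^\infty(E;[0,1])$. The next lemma expresses the recurrence of $G$. It is proved in the Appendix.

\begin{lemma}\label{lemG}
\begin{enumerate}[(i)]
\item For every bump $b$ there are $c>0$ and a smooth $\psi\in C_b^2(E)$ with $G\psi\ge c-b$.
\item There is a smooth $\ell\ge0$, with bounded gradient, such that $\ell\to\infty$ at infinity and $G\ell$ is bounded above.
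\end{enumerate}
\end{lemma}

We fix such a pair $(c,\psi)$ for each bump. For every $L>0$ there is $K'$ such that
\begin{equation}\label{bump}
L|\nabla b|+|Gb|+4\Gamma(\gamma)\le K'b+c/8.
\end{equation}
Indeed, the left side is continuous, has compact support, and vanishes wherever $b=0$.

\subsection{Construction of the Lyapunov function}
We treat both theorems at once by introducing a slow variable $z$ in a Hilbert space $\Z$, with drift $\tF(z,p)$.
\begin{itemize}
\item \emph{Case A} (Theorem \ref{thA}): $z=w$, $\Z=\Z_0=\Pi\X$ and $\tF=\Pi F(w+p)$.
\item \emph{Case T} (Theorem \ref{thT}): fix an integer $t_*\ge0$. Let $z=(t,w)$, $\Z=\R\times\Pi\HH_E^m$, $\Z_0=[t_*,t_*+1]\times\Pi\X$ and $\tF=(1,\Pi F(t,w+p))$.
\end{itemize}
The functionals $D$ and $\Lambda$ act on the $w$-component. In Case T only times in $[t_*,t_*+3]$ occur, and we enlarge $C_*$ to absorb the Lipschitz constant of $f$ in time. Then \eqref{F2} gives, for $v=z-\zeta$ with $\|v\|\le r_*$,
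\begin{equation}\label{F3}
\big|2(\tF(z,p)-\tF(\zeta,p),v)+2D(v)\big|\le D(v)+\Lambda(\zeta+p)\|v\|^2.
\end{equation}
For a function $\varphi(z,p)$ let
\[
\D\varphi=\partial_z\varphi\cdot\tF+\nabla_p\varphi\cdot P_EF
\]
be its derivative along the drift. The generator of \eqref{abs} with \eqref{form} is $\D+s^2G$. All inequalities below are meant for $z\in\Z_0$, with $w$ smooth whenever $\D$ or $D$ appears. Set
\[
\Theta=\tfrac12D(w)+\pp^4.
\]

\begin{definition}
A \emph{block} consists of a bump $b=\gamma^2$, nonnegative functions $a,Q,\varrho$ of $z$, and a constant $A$, with the following properties. The function $a$ is $C^1$, is $A$-Lipschitz and has bounded support. Moreover,
\begin{gather}
a\le A,\qquad\varrho\le A,\qquad a|P_EF|\le A\pp^2,\qquad \tfrac12aD(w)-A\le Q\le A(1+D(w)),\label{bl1}\\
Q-A\pp^4\le\D a\le3Q+A\pp^4,\label{bl2}\\
\D(ab)+aGb-4a\Gamma(\gamma)\ge\Theta ab-\tfrac c8a-\varrho.\label{bl3}
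\end{gather}
We call $\varrho$ the \emph{deficit} of the block.
\end{definition}

Multiplying $a,Q,\varrho,A$ by a common positive constant gives another block. The next lemma turns a controlled trajectory into a chain of blocks, each of which pays for the deficit of the previous one.

\begin{lemma}[Tubes]\label{lemtube}
Let $(\zeta(\tau),q(\tau))$, $0\le\tau\le T$, be the $(z,p)$-components of a controlled trajectory that is continuous in every $\HH^k_E$. Put
\[
\Lambda_\tau=\sup_{|p-q(\tau)|\le1}\Lambda(\zeta(\tau)+p),\qquad
r(\tau)=\frac{r_*}4\exp\Big(-\frac12\int_\tau^T(1+\Lambda_{\tau'})\,d\tau'\Big).
\]
There are blocks, indexed by $j=1,\dots,J$, such that
\begin{enumerate}[(i)]
\item $a_1(z)>0$ if $\|z-\zeta(0)\|\le r(0)/2$;
\item $\varrho_j\le c_{j+1}a_{j+1}/8$ for $j<J$;
\item $\varrho_J(z)=0$ if $\|z-\zeta(T)\|>r_*/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{plip} there is $L\ge1$ with $\|\tF(\zeta(\tau),p)-\tF(\zeta(\tau),q(\tau))\|\le L|p-q(\tau)|$ whenever $|p-q(\tau)|\le1$. Put $\rho=r(0)/(4L)$. Choose $0=\tau_0<\dots<\tau_J=T$ such that $|q(\tau)-q(\tau_j)|\le\rho/2$ on $[\tau_{j-1},\tau_j]$. Let $b_j$ be a bump supported in the ball of radius $\rho/2$ about $q(\tau_j)$.

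Write $v=z-\zeta(\tau)$, $r_j=\frac12(1+j/J)r$, $X_j(\tau,z)=\|v\|^2/r_j(\tau)^2$ and $\Phi(X)=(1-X)_+^2$. For constants $K_j,\omega_j>0$ define
\begin{gather*}
a_j=\omega_j\int_{\tau_{j-1}}^{\tau_j}e^{K_j\tau}\Phi(X_j)\,d\tau,\qquad
\varrho_j=\omega_je^{K_j\tau_j}\Phi(X_j(\tau_j,z)),\\
Q_j=\omega_j\int_{\tau_{j-1}}^{\tau_j}e^{K_j\tau}\,2(1-X_j)_+\,r_j^{-2}D(v)\,d\tau.
\end{gather*}
Since $r_j\le1$ and $\frac12D(w)-D(\zeta)\le D(v)\le2D(w)+2D(\zeta)$, we get \eqref{bl1}. By \eqref{F3}, for $X_j\le1$ and any $p$,
\[
-3D(v)-C\pp^4\le2(\tF(z,p),v)\le-D(v)+C\pp^4.
\]
This gives \eqref{bl2}.

We turn to \eqref{bl3}. If $b_j(p)=0$, its left side vanishes and there is nothing to prove. Let $b_j(p)>0$, $\tau\in[\tau_{j-1},\tau_j]$ and $X_j\le1$. Then $|p-q(\tau)|\le\rho$. Using \eqref{F3}, $2\dot r_j/r_j=1+\Lambda_\tau$ and $2L\rho\le r_j$, we find
\begin{align*}
(\D+\partial_\tau)X_j&=2r_j^{-2}\big(\tF(z,p)-\tF(\zeta,q),v\big)-(1+\Lambda_\tau)X_j\\
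&\le-D(v)+1-X_j.
\end{align*}
Hence $(\D+\partial_\tau)\Phi(X_j)\ge(D(v)-2)\Phi(X_j)$. An integration by parts in $\tau$ gives
\[
\D a_j\ge\big(K_j-2-\max_\tau D(\zeta)+\tfrac12D(w)\big)a_j-\varrho_j.
\]
On $\operatorname{supp}a_j\times\operatorname{supp}b_j$ the vector $P_EF$ is bounded, independently of $K_j$ and $\omega_j$. So \eqref{bump} yields
\[
P_EF\cdot\nabla b_j+Gb_j-4\Gamma(\gamma_j)\ge-K_j'b_j-c_j/8
\]
there. Therefore \eqref{bl3} holds with
\[
K_j=2+\max_\tau D(\zeta)+K_j'+\max_{\operatorname{supp}b_j}\pp^4.
\]

Properties (i) and (iii) follow from $r_1(0)>r(0)/2$ and $r_J(T)=r_*/4$. For (ii), note that $\varrho_j$ is supported in the ball of radius $r_j(\tau_j)<r_{j+1}(\tau_j)$ about $\zeta(\tau_j)$. On this ball $X_{j+1}$ is bounded away from $1$ from below, that is $X_{j+1}\le1-\delta$, for all $\tau$ in some interval $[\tau_j,\tau_j+\delta]$. Thus $a_{j+1}/\omega_{j+1}$ has a positive lower bound there. It suffices to take $\omega_1=1$ and to choose $\omega_2,\dots,\omega_J$ successively large.
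\end{proof}

In Case A the chains are closed off by blocks whose deficit has compact support. This is where the viscosity is used.

\begin{lemma}[Terminal blocks]\label{lemterm}
In Case A, for every smooth $y\in\Z$ there is a block with $a=\Phi(\|z-y\|^2/r_*^2)$ whose deficit is supported in a compact subset of $\Z$.
\end{lemma}

\begin{proof}
Let $X=\|z-y\|^2/r_*^2$ and $Q=2(1-X)_+r_*^{-2}D(z-y)$, and let $b$ be any bump. Then \eqref{bl1} and \eqref{bl2} hold as before. For $p\in\operatorname{supp}b$, \eqref{F3} gives
\[
\D a\ge2(1-X)_+r_*^{-2}\big(\tfrac12D(w)-C\big).
\]
If $D(w)\ge2C$, this is at least $(D(w)-2C)a$. By \eqref{bump}, there is therefore $R_1$ such that \eqref{bl3} holds with $\varrho=0$ when $D(w)>R_1$. On the compact set $\{D(w)\le R_1\}$ all terms of \eqref{bl3} are bounded. So we may take for $\varrho$ a multiple of the indicator of this set.
\end{proof}

For a countable family of blocks we define
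\begin{equation}\label{defh}
h=\sum_ka_kb_k,\qquad\hb=\frac12\sum_kc_ka_k,\qquad\Psi=\sum_ka_k\psi_k.
\end{equation}
Let $W_k\ge1$ be an upper bound for $c_k$, $\|b_k\|_{C^3}$, $\|\psi_k\|_{C^2}$ and the suprema of $|Gb_k|$, $|G\partial_ib_k|$ and $\Gamma(\gamma_k)$.

\begin{lemma}\label{lemh}
There are a countable family of blocks with $\sum_kW_kA_k\le1$ and a constant $C_0$ such that $\hb>0$ on $\Z_0$ and
\begin{equation}\label{key}
(\D+G)\log h\ge\Theta-C_0\qquad\text{on }\{h\ge\hb\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Z_0$. In Case A take a trajectory from $z$ given by $(\mathbf H_2)$. In Case T take one given by $(\mathbf H_1)$, ending at time $t_*+3$. Remove an initial piece of length $\delta$, so that Lemma \ref{lemtube} applies. Since $\Lambda_\tau$ is integrable along the whole trajectory, the initial radius $r(0)$ stays bounded below as $\delta\to0$, while the initial point tends to $z$. So for small $\delta$ we obtain a chain with $a_1(z)>0$. The sets $\{a_1>0\}$ are open and $\Z_0$ is separable, so countably many of them cover $\Z_0$. We keep the corresponding chains.

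In Case A the set $\Pi\{|u|_1\le R_0\}$ is compact. We cover it by finitely many balls of radius $r_*/4$ with smooth centres, and add the terminal blocks with these centres. Multiplying each chain and each terminal block by a small constant, we arrange that $\sum_kW_kA_k\le1$. Clearly $\hb>0$ on $\Z_0$.

By the Cauchy--Schwarz inequality, $\Gamma(h)\le4h\sum_ka_k\Gamma(\gamma_k)$. Summing \eqref{bl3} and using Lemma \ref{lemtube}(ii), we obtain on $\{h>0\}$
\begin{equation}\label{sum}
\D h+Gh-\Gamma(h)/h\ge\Theta h-\tfrac12\hb-\varrho_*.
\end{equation}
Here $\varrho_*\le1$ is the sum of the deficits of the terminal blocks and of the last block of each chain.

In Case T, $\varrho_*=0$ on $\Z_0$ by Lemma \ref{lemtube}(iii). In Case A, $\hb$ has a positive lower bound on $\{\varrho_*>0\}$. Indeed, the deficit of a last block is supported within $r_*/2$ of one of the finitely many centres, where the corresponding terminal function $a$ is bounded below. The terminal deficits are supported in a compact set, on which $\hb$ is continuous and positive. Dividing \eqref{sum} by $h\ge\hb$ gives \eqref{key}.
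\end{proof}

Fix this family and put $Y=h-\hb$ and $Q=\sum_kW_kQ_k$. We record the consequences of $\sum_kW_kA_k\le1$. The functions $h$ and $\hb$ are Lipschitz, and $h$, $\hb$, $\Psi$, $Y$, $\partial_iY$, $GY$ and $G\partial_iY$ are bounded by $1$ in absolute value. By \eqref{bl1}, \eqref{bl2} and Lemma \ref{lemG}(i),
\begin{gather}
|\D\varphi|\le C(Q+\pp^4)\qquad\text{for }\varphi\in\{\hb,\Psi,Y,\partial_1Y,\dots,\partial_dY\},\label{Dphi}\\
\D\log\hb\ge\Theta-2\pp^4/\hb,\qquad G\Psi\ge2\hb-h.\label{Dhb}
\end{gather}
The series \eqref{defh} converge uniformly, and each $a_k$ and $b_k$ has bounded support. Hence, for every $\delta>0$,
\begin{equation}\label{proper}
\{h\ge\delta\}\text{ is bounded in }(z,p)\text{ and }\inf_{\{h\ge\delta\}}\hb>0,\qquad\{\hb\ge\delta\}\text{ is bounded in }z.
\end{equation}

\subsection{Occupation time estimates}
Let $\Upsilon(y)=\min(1,(1-y)_+)$. We take
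\begin{equation}\label{lambda}
s^2=\lambda:=1+M(1-\chi_0)\,\frac{\pp^4}{\hb^2}\,\Upsilon\Big(\frac{Y}{\kappa(\hb)}\Big).
\end{equation}
The constant $M>0$ and the locally Lipschitz function $\kappa:(0,1]\to(0,1]$, with $\kappa(y)\le y/2$, will be chosen later. In Case T we put $\chi_0=0$. In Case A the ball $\{|u|_1\le R\}$ is compact, so we can take a Lipschitz function $\chi_0(\hb,p)\in[0,1]$ that equals $1$ on this ball and is supported in a set $\{\hb\ge\delta_0,\ |p|\le R_2\}$. We also assume that $\vartheta$ was chosen so that every $\vartheta_i$ equals $1$ on the ball. In both cases
\begin{equation}\label{lam1}
\lambda\ge1,\qquad\lambda=1\ \text{ on }\{h\ge\tfrac32\hb\}.
\end{equation}

Eq.~\eqref{abs} is equivalent to a $d$-dimensional stochastic equation for $p$, in which $w$ is the non-anticipating functional of $p$ defined by \eqref{ctrl}. The coefficients \eqref{form} are bounded and Lipschitz on each set $\{\hb\ge1/N,\ |p|\le N\}$. After multiplication by Lipschitz cut-offs of $\mathcal N_t$ and $\inf_{[t_0,t]}\hb$, the coefficients of the equation for $p$ are bounded and, by \eqref{lip}, Lipschitz for the uniform norm on paths. Such equations have unique strong solutions \cite[Theorem V.11.2]{RW}. Hence \eqref{abs} has a unique solution up to each of the times
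\[
T_N=\inf\{t\ge t_0:\ \mathcal N_t\ge N\text{ or }\hb\le1/N\}.
\]

Fix $t>0$. In Case T we assume $[t_0,t_0+t]\subset[t_*,t_*+1]$. Let $\tau$ be a stopping time with $t_0\le\tau\le(t_0+t)\wedge T_N$. In the rest of this section $\int$ denotes the time integral from $t_0$ to $\tau$, and
\[
\J=1+t+\E\int\pp^4<\infty.
\]
Up to time $\tau$ the stochastic integrals in our applications of It\^o's formula have bounded integrands, so their expectations vanish.

\begin{lemma}\label{lemocc}
There are constants $C_1$ and $C^{(n)}$, $n\ge1$, independent of $M$, $\kappa$, $N$, $\tau$, $t$ and the initial value, such that
\begin{equation}\label{occ1}
\E\int Q\le\J,\qquad\E\int\lambda\hb\le C_1\J,
\end{equation}
and such that, for $\theta\in(0,1]$ and $Z\in\{Y,\partial_1Y,\dots,\partial_dY\}$,
\begin{equation}\label{occ2}
\E\int\one_{\{\hb\ge2^{-n},\,|Z|\le\theta\}}\,\lambda\Gamma(Z)\le C^{(n)}\theta\J.
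\end{equation}
\end{lemma}

\begin{proof}
The function $\sum_kW_ka_k$ takes values in $[0,1]$ and does not depend on $p$. By \eqref{bl2} its derivative along the solution is at least $Q-\pp^4$. This gives the first estimate.

On $\{h\le\frac32\hb\}$, \eqref{Dhb} gives $\lambda G\Psi\ge\frac12\lambda\hb$. Elsewhere $\lambda=1$ by \eqref{lam1}, so $\lambda G\Psi\ge\frac12\lambda\hb-2$ everywhere. It\^o's formula for the bounded function $\Psi$, together with \eqref{Dphi}, gives the second estimate.

For \eqref{occ2}, take a convex $\phi\in C^2(\R)$ with $\phi(0)=0$, $|\phi'|\le2\theta$ and $\phi''\ge\one_{[-\theta,\theta]}$. Take also a smooth $\chi:\R\to[0,1]$ that vanishes below $2^{-n-1}$ and equals $1$ above $2^{-n}$. The function $\chi(\hb)\phi(Z)$ is bounded by $2\theta$, and its drift is
\[
\D\big(\chi(\hb)\phi(Z)\big)+\lambda\chi(\hb)\phi'(Z)GZ+\lambda\chi(\hb)\phi''(Z)\Gamma(Z).
\]
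By \eqref{Dphi} the first term is bounded by $C_n\theta(Q+\pp^4)$. The second is bounded by $2^{n+2}\theta\lambda\hb$. Now \eqref{occ2} follows from It\^o's formula and \eqref{occ1}.
\end{proof}

The next estimate rules out sliding. It is a probabilistic form of the fact that the Hessian of a function vanishes almost everywhere on its critical set.

\begin{lemma}[The transition layer]\label{lemlayer}
The function $\kappa$ can be chosen, independently of $M$, $N$, $\tau$, $t$ and the initial value, so that
\begin{equation}\label{layer}
\E\int\one_{\{Y>0\}}(\lambda-1)\,|G\log h|\le\tfrac14\J.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\ge1$ and $\varepsilon,\theta,\kappa_n\in(0,1]$. On $\{\hb\ge2^{-n},\ Y>0\}$ the variable $p$ is bounded, by \eqref{proper}. On this set we therefore have $|GY|^2\le C_n\sum_i\Gamma(\partial_iY)$, and so
\[
|GY|\le\varepsilon+C_n\varepsilon^{-1}\sum_i\Gamma(\partial_iY).
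\]
We use this where $|\nabla_pY|\le\theta$. Where $|\nabla_pY|>\theta$ we use $|GY|\le1\le2\theta^{-2}\Gamma(Y)$ instead. Thus, on $\mathcal L_n=\{\hb\ge2^{-n},\ 0<Y<\kappa_n\}$,
\[
|GY|+\Gamma(Y)\le2^n\varepsilon\hb+C_n\varepsilon^{-1}\sum_i\one_{\{|\partial_iY|\le\theta\}}\Gamma(\partial_iY)+3\theta^{-2}\one_{\{|Y|\le\kappa_n\}}\Gamma(Y).
\]
Lemma \ref{lemocc} gives
\[
\E\int\one_{\mathcal L_n}\lambda\big(|GY|+\Gamma(Y)\big)\le C_n\Big(\varepsilon+\frac\theta\varepsilon+\frac{\kappa_n}{\theta^2}\Big)\J,
\]
where $C_n$ does not depend on $M$ or $\kappa$. Choose first $\varepsilon$, then $\theta$, and then $\kappa_n$, so that the right side is at most $8^{-n}\J/4$.

Now take $\kappa$ with $\kappa(y)\le\min(y/2,\kappa_n)$ for $2^{-n}\le y\le2^{1-n}$. If $\hb$ lies in this range, $Y>0$ and $\lambda\ne1$, then we are in $\mathcal L_n$. There $h\ge2^{-n}$, so $|G\log h|\le4^n(|GY|+\Gamma(Y))$. Summing over $n$ gives \eqref{layer}.
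\end{proof}

\subsection{Proof of Theorems \ref{thT} and \ref{thA}}
Take $\kappa$ from Lemma \ref{lemlayer} and $M=8C_1$. Our Lyapunov function is
\[
U=-\log\max(h,\hb)=-\log(\hb+Y_+)\ge0.
\]

\noindent\textbf{Step 1.} (A priori estimate.) We apply Tanaka's formula to $Y_+$ and then It\^o's formula to the logarithm. The local time decreases $U$, so we may drop it. Up to a martingale,
\[
dU\le-\one_{\{Y>0\}}(\D+\lambda G)\log h\,dt-\one_{\{Y\le0\}}\D\log\hb\,dt.
\]
Let $U_0$ be the initial value of $U$, which is finite because $\hb>0$ on $\Z_0$. By \eqref{key} and \eqref{Dhb},
\[
\E U(\tau)+\E\int\Theta\le U_0+C_0t+\E\int\one_{\{Y>0\}}(\lambda-1)|G\log h|+\E\int\one_{\{Y\le0\}}\frac{2\pp^4}{\hb}.
\]
The last integrand is bounded by a constant where $\chi_0>0$. Where $\chi_0=0$, \eqref{lambda} shows that it is at most $2\lambda\hb/M$. By \eqref{occ1} and \eqref{layer}, the last two terms add up to at most $Ct+\J/2$. Since $\pp^4\le\Theta$, we conclude that
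\begin{equation}\label{apriori}
\E U(\tau)+\frac12\E\int\Theta\le U_0+C(1+t),
\end{equation}
with $C$ independent of $N$, $\tau$, $t$ and the initial value.

\smallskip
\noindent\textbf{Step 2.} (Non-explosion.) Let $I=[t_0,(t_0+t)\wedge\sup_NT_N)$. Stop when $U$ first reaches a level $L$, and let $N\to\infty$ in \eqref{apriori}. This gives $\mathbf P(\sup_IU>L)\le(U_0+C(1+t))/L$. So $U$ is almost surely bounded on $I$. By \eqref{proper}, $\inf_I\hb>0$ and $\sup_I\|w\|<\infty$. By \eqref{apriori} and \eqref{occ1}, the functions $\Theta$ and $\lambda$ are almost surely integrable over $I$, and hence so is $|P_EF|$.

It remains to bound $p$. With $\ell$ from Lemma \ref{lemG}(ii),
\[
d\ell(p)=(P_EF\cdot\nabla\ell+\lambda G\ell)\,dt+d\mathcal M,
\]
where $\mathcal M$ is a continuous local martingale on $I$. The drift is bounded above by an integrable function and $\ell\ge0$, so almost every path of $\mathcal M$ is bounded below. A continuous local martingale is a time-changed Brownian motion, so these paths are also bounded above. Thus $\ell(p)$, and with it $p$, is bounded on $I$.

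We have shown that $\mathcal N$ and $1/\hb$ are almost surely bounded on $I$. Hence $T_N>t_0+t$ for all large $N$.

\smallskip
\noindent\textbf{Step 3.} (Conclusion.) In Case A, $t$ is arbitrary, so the solution is global. Since $|u|_{3/2}^2\le C\Theta$, \eqref{apriori} gives \eqref{diss}. On $\{|u|_1\le R\}$ we have $s=\vartheta_i=1$. This proves Theorem \ref{thA}.

In Case T we define $s$ on $[t_*,t_*+1)\times\X$ by \eqref{lambda}, for each integer $t_*\ge0$. By Step 2 the solution reaches time $t_*+1$, with a value in $\X$. Conditioning on the past at the integer times, we continue it indefinitely. This proves Theorem \ref{thT}. \qed

\section{Long-time behaviour}\label{sec4}

\subsection{Main results}
We work with the coefficients constructed for Theorem \ref{thA}. Let $u(t,x)$ be the solution from $x$, and put $\mathcal T_t\varphi(x)=\E\varphi(u(t,x))$. The following result contains Theorem \ref{th03}.

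\begin{theorem}\label{thL}
Let $\nu>0$, let $f$ be independent of time, and assume $(\mathbf H_2)$.
\begin{enumerate}[(i)]
\item If $x_n\to x$ in $\X$, then $u(\cdot,x_n)\to u(\cdot,x)$ in $C([0,T];\X)$ in probability, for every $T$. Moreover, $(\mathcal T_t)$ is a Feller Markov semigroup.
\item There is an invariant measure $\mu$ with $\int|u|_{3/2}^2\,\mu(du)<\infty$.
\item If $E$ is spanned by \eqref{E2} or \eqref{E6}, every invariant measure has full support.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thL}}
(i) Write $u=u(\cdot,x)$ and $v=u(\cdot,x_n)-u$. Let $\tau_N$ be the first time at which $\int_0^t\Lambda(u)+|P_Eu|+1/\hb$ reaches $N$. Then $\tau_N\to\infty$ almost surely. There are $\delta_N\in(0,r_*]$ and $L_N$ such that the noise coefficient is $L_N$-Lipschitz on the $\delta_N$-neighbourhood of $\{\hb\ge1/N,\ |p|\le N\}$. By \eqref{F2} and It\^o's formula, the process
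\[
\exp\Big(-\int_0^t(\Lambda(u)+L_N^2)\,dt'\Big)\|v(t)\|^2,
\]
stopped at $\tau_N$ and when $\|v\|$ reaches $\delta_N$, is a nonnegative supermartingale. For $\varepsilon<\delta_N$ it follows that
\[
\mathbf P\Big(\sup_{[0,T]}\|v\|>\varepsilon\Big)\le\mathbf P(\tau_N<T)+e^{N+L_N^2T}\varepsilon^{-2}\|x_n-x\|^2.
\]
Letting $n\to\infty$ and then $N\to\infty$ gives the convergence, and with it the Feller property. The Markov property follows from pathwise uniqueness.

(ii) By \eqref{diss}, the time averages of the laws of $u(t,0)$ give bounded mean to $|u|_{3/2}^2$. The embedding $\HH_E^{3/2}\subset\X$ is compact, so they are tight. By the Krylov--Bogoliubov theorem any limit point is invariant. The moment bound passes to the limit by lower semicontinuity.

(iii) Let $\mathcal O\subset\X$ be open and nonempty, and let $x\in\X$. By Proposition \ref{propC} there is a controlled trajectory from $x$, with $E$-component $q$, which lies in $\mathcal O$ at some time $T$. By Lemma \ref{lemloc} the same is true for every path $p$ with $p(0)=q(0)$ in a thin uniform tube about $q$. Along these trajectories $\mathcal N$ and $1/\hb$ are uniformly bounded.

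As long as it stays in the tube, $P_Eu(\cdot,x)$ is thus an It\^o process with bounded drift and with a bounded, uniformly elliptic diffusion matrix. Such a process stays in any uniform tube about a continuous path with the same starting point with positive probability \cite[Theorem I.8.5]{Ba98}. By continuity of paths, $\int_0^\infty e^{-t}\mathcal T_t\one_{\mathcal O}(x)\,dt>0$ for every $x$. Integrating against an invariant measure $\mu$ gives $\mu(\mathcal O)>0$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lemG}}
If $d=2$, then $G=\frac12\vartheta^2\Delta$. Choose $c>0$ so that $\varphi=2(c-b)\vartheta^{-2}$ has integral zero, and let $\psi=\frac1{2\pi}\log|\cdot|*\varphi$. Since $\varphi$ and its derivatives are $O(|p|^{-4})$ and $\int\varphi=0$, we have $\psi\in C_b^2$. Also $G\psi=c-b$. For (ii) take $\ell=\log\pp$, which satisfies $\Delta\ell=2\pp^{-4}$.

Let $d\ne2$. For (ii) take $\ell=\sum_i\log\langle p_i\rangle$, each summand of which is concave for $|p_i|\ge1$. For (i), choose a ball $\mathcal B=\{|p-p^*|<\delta\}$ on which $b\ge b_0>0$. The function $\psi_1=\sum_i\langle p_i\rangle^{-1}$ has $G\psi_1\to+\infty$ at infinity. With $y=p-p^*$ and $\psi_2=e^{-L|y|^2}$ we have
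\[
G\psi_2=L\psi_2\sum_i\vartheta_i^2\,(2Ly_i^2-1).
\]
For large $L$ this is positive outside $\mathcal B$. Indeed, at least one index has $|y_i|\ge\delta/\sqrt d$, and each such index contributes at least $2L\delta^2/d-1$ to the sum. For the other indices $\vartheta_i$ is bounded. Hence, for large $L'$, $G(\psi_1+L'\psi_2)$ is at least $1$ outside $\mathcal B$ and is bounded below in $\mathcal B$. Then $\psi=c(\psi_1+L'\psi_2)$ satisfies $G\psi\ge c-b$ for small $c>0$. \qed

\subsection{Proof of Proposition \ref{propC}}
Call a smooth $\eta\in\X$ \emph{attainable} if, for all smooth $x\in\X$, $t_0\ge0$, $k\ge3$ and $\varepsilon>0$, some controlled trajectory from $(t_0,x)$ of duration at most $\varepsilon$ ends within $\varepsilon$ of $x+\eta$ in $\HH_E^k$. Attainability is preserved by sums and by limits in $C^\infty$. So
\[
\V=\{\eta:\ \text{every real multiple of }\eta\text{ is attainable}\}
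\]
is a closed linear space. It contains $E$, because $w$ changes little when $p$ is moved along a segment in a short time.

\smallskip
\noindent\textbf{Step 1.} We show that $-B(\eta,\eta)$ is attainable for $\eta\in\V$. Steer $x$ to within $\delta$ of $x+\delta^{-1/2}\eta$ in $\HH^k_E$, arriving at a time $t_1\le t_0+\delta$. Then follow the uncontrolled equation, and write
\[
u(t_1+\delta\tau)=\delta^{-1/2}\eta+x-\tau B(\eta,\eta)+y(\tau),\qquad0\le\tau\le1.
\]
The terms of order one in the equation for $y$ cancel. By \eqref{B2} and the sign of the viscous term, $\frac d{d\tau}|y|_k^2\le C\delta^{1/2}(1+|y|_k)^3$. So for small $\delta$ the solution exists up to $\tau=1$, and $|y(1)|_k\to0$ as $\delta\to0$. It remains to add $-\delta^{-1/2}\eta$, which is attainable.

Now let $\eta_1,\eta_2\in\V$ with $B(\eta_1,\eta_1)=0$. Apply the above to $L\eta_1-cL^{-1}\eta_2$, with $c\in\R$, and let $L\to\infty$. This gives
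\begin{equation}\label{bracket}
B(\eta_1,\eta_2)+B(\eta_2,\eta_1)\in\V.
\end{equation}
For the fields \eqref{E2}, taking $\eta_1=e_1$ shows that $\V$ is invariant under $e_1\cdot\nabla$. The three components of $e_2$ are eigenfunctions of $(e_1\cdot\nabla)^2$ with distinct eigenvalues. Hence in both cases $\V$ contains the six fields \eqref{E6}.

\smallskip
\noindent\textbf{Step 2.} For $0\ne n\in\mathbb Z^3$ let $\V_n$ be the complex space of vectors $a\in\mathbb C^3$ with $a\cdot n=0$ and $\operatorname{Re}(cae^{in\cdot\xi})\in\V$ for all $c\in\mathbb C$. Call $n$ \emph{full} if $\dim\V_n=2$. Let $\mathcal P_n$ be the projection onto $n^\perp$.

A single divergence-free mode satisfies $B(\eta,\eta)=0$. Let $a\in\V_n$ and $b\in\V_l$, with $n$ and $l$ not parallel. Apply \eqref{bracket} to $\operatorname{Re}(cae^{in\cdot\xi})$ and $\operatorname{Re}(c'be^{il\cdot\xi})$. Replacing $(c,c')$ by $(ic,-ic')$ preserves the term of frequency $n+l$ and reverses that of frequency $n-l$. Therefore
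\begin{equation}\label{rule}
\mathcal P_{n+l}\big[(a\cdot l)b+(b\cdot n)a\big]\in\V_{n+l}.
\end{equation}

Let $\ii_1,\ii_2,\ii_3$ be the coordinate vectors, and let $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)\in\{\pm1\}^3$. By Step 1, $\ii_2\in\V_{\pm\ii_1}$, $\ii_3\in\V_{\pm\ii_2}$ and $\ii_1\in\V_{\pm\ii_3}$. We apply \eqref{rule} three times, each time also with the coordinates permuted cyclically.
\begin{itemize}
\item With $(n,a)=(\epsilon_1\ii_1,\ii_2)$ and $(l,b)=(\epsilon_2\ii_2,\ii_3)$ we get $\ii_3\in\V_{(\epsilon_1,\epsilon_2,0)}$.
\item With $(n,a)=((\epsilon_1,\epsilon_2,0),\ii_3)$ and $(l,b)=(\epsilon_3\ii_3,\ii_1)$ we get $\mathcal P_\epsilon(\epsilon_3\ii_1+\epsilon_1\ii_3)=-\epsilon_1\epsilon_2\epsilon_3\mathcal P_\epsilon\ii_2\in\V_\epsilon$. Hence $\epsilon$ is full.
\item With $n=(1,1,1)$, any $a\in n^\perp$ and $(l,b)=((0,-1,-1),\ii_1)$ we get $(0,a_2,a_3)\in\V_{\ii_1}$. Hence all $\pm\ii_j$ are full.
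\end{itemize}

Next suppose that $n$ and $l$ are full, not parallel, and $|n|\ne|l|$. Let $o$ be a unit vector orthogonal to both. In \eqref{rule}, the choice $(a,b)=(o\times n,o)$ gives a nonzero multiple of $o$. The choice $(o\times n,o\times l)$ gives a nonzero multiple of $\mathcal P_{n+l}[o\times(l-n)]$, whose scalar product with $o\times(n+l)$ is $|l|^2-|n|^2\ne0$. So $n+l$ is full.

This rule shows first that $(\epsilon_1,\epsilon_2,0)=\epsilon-\epsilon_3\ii_3$ and its permutations are full. Adding vectors $\pm\ii_j$ one at a time, we reach every $n$ off the coordinate axes. Finally $(j,0,0)=(j,1,0)-\ii_2$ is full for $j\ne0$, and likewise on the other axes. Thus $\V$ contains every smooth element of $\X$.

\smallskip
\noindent\textbf{Step 3.} If $\nu>0$, the uncontrolled solution from any $x\in\X$ is smooth after a short time. If $\nu=0$, $x$ is already smooth. So the first assertion follows from Step 2, and it implies $(\mathbf H_2)$. For $(\mathbf H_1)$, note that on a bounded range of initial times, the uncontrolled solutions starting in the unit ball of $\HH_E^3$ exist for a fixed time $T_0>0$. We steer into this ball, wait for time $T_0$, and repeat. \qed

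\end{document}
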